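\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
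\DeclareMathOperator{\Nm}{Nm}

\title[Coordinates of torsion points modulo powers]{Multiplicative independence modulo powers for the coordinates of torsion points on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11G50, 12E25, 14G40}
\keywords{Elliptic curve, torsion point, multiplicative dependence, Kummer theory, arithmetic Hodge index theorem}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve $Y^2=X^3+aX+b$, with $b\neq0$, over a number field $K$. We prove that, for all but finitely many torsion points $(x,y)$ of $E$, the roots $x^{1/m}$ and $y^{1/m}$ generate an extension of degree $m^2$ of the field $K(E_\tor)$ for every $m\geq1$. The finite exceptional set does not depend on $m$. More generally, we obtain a uniform Kummer theory for the values of any rational functions at torsion points. We assume neither complex multiplication nor a lower bound for the height on $K(E_\tor)$.
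\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $E$ be an elliptic curve over a number field $K$, and let $f_1,\dots,f_n\in K(E)^*$ be multiplicatively independent. Barroero and Sha \cite{BS} showed that the values $f_1(P),\dots,f_n(P)$ remain multiplicatively independent for all but finitely many $P$ in the torsion subgroup $E_\tor$ of $E(\Kbar)$. Their theorem is a case of the Zilber--Pink conjecture, on which there has since been decisive progress. Curves in semiabelian varieties were treated by Barroero, K\"uhne and Schmidt \cite{BKS}, and arbitrary subvarieties of abelian varieties in \cite{OAI}. See \cite{DO} for the proofs of the full conjecture that were announced very recently.

These results concern exact relations. In arithmetic one often needs to know whether the values are independent modulo powers, that is, to solve
\begin{equation}\label{eq:main}
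f_1(P)^{a_1}\cdots f_n(P)^{a_n}=\beta^m,\qquad P\in E_\tor,\quad \beta\in K(E_\tor),
\end{equation}
where the integers $a_1,\dots,a_n$ and $m$ are also unknown. The solutions govern the Galois groups of the Kummer extensions generated by the $f_i(P)$. Equation \eqref{eq:main} is not an unlikely intersection. It is related to two other problems.

The first is Hilbert irreducibility. For fixed exponents, \eqref{eq:main} says that $P$ lifts to a $K(E_\tor)$-rational point on a cyclic cover of $E$. Questions of this kind were settled for tori by Dvornicich and Zannier \cite{DZ}, and Zannier \cite{Zan} formulated a conjecture for abelian varieties. However, a finiteness statement for each cover does not control the infinitely many covers in \eqref{eq:main}.

The second is the Bogomolov property. The $f_i(P)$ have bounded height, so a solution with large $m$ tends to produce an element of $K(E_\tor)$ of small height. The effective Theorem 1.4 of \cite{BS} assumes that such elements are roots of unity. This holds if $E$ has complex multiplication (CM), by Amoroso and Zannier \cite{AZ}, and if $K=\Q$, by Habegger \cite{Hab}. It is open in general, since Habegger's argument needs a supersingular prime; see the survey \cite{Ter}. The recent height bounds for fields of bounded root discriminant \cite{JT} do not cover $K(E_\tor)$.

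The purpose of this paper is to solve \eqref{eq:main}, up to finitely many points $P$, for every elliptic curve over every number field.

\subsection{Main results and methods}

We can work in a larger field at no cost. Fix any abelian variety $A$ over $K$, possibly zero, and put
$$
L=\Kab(E_\tor,A_\tor),
$$
where $\Kab$ is the maximal abelian extension of $K$. The field $L$ contains the group $\mu_\infty$ of all roots of unity.

\begin{theorem}\label{mainthm}
Let $B\subset E(\Kbar)$ be finite. There is a constant $N_0=N_0(K,E,A,B)$ with the following property. Let $P\in E_\tor$ have order at least $N_0$, let $\ell$ be any prime, and let $f\in K(E)^*$ be any function whose zeros and poles lie in $B$. If $f(P)$ is an $\ell$-th power in $L$, then the divisor of $f$ is divisible by $\ell$.
\end{theorem}

The point of the theorem is that $N_0$ depends neither on $\ell$ nor on $f$. The conclusion cannot be improved. Indeed, if $\ell$ divides $\dv f$, then $f\circ[\ell]=cg^\ell$ with $c\in K^*$ and $g\in K(E)$, so the value of $f/c$ at every torsion point outside $B$ is an $\ell$-th power in $K(E_\tor)$.

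For the Weierstrass coordinates we find that the Kummer groups are as large as possible.

\begin{corollary}\label{cor:xy}
Let $E$ be given by $Y^2=X^3+aX+b$ with $b\neq0$. All but finitely many torsion points $(x,y)$ of $E$ satisfy
$$
[L(x^{1/m},y^{1/m}):L]=m^2\qquad\text{for all } m\geq1 .
$$
\end{corollary}

If $b=0$, the duplication formula shows that $x$ is always a square in $K(E_\tor)$. For arbitrary functions we obtain an open image theorem that is uniform in the point.

\begin{corollary}\label{cor:open}
Let $f_1,\dots,f_n\in K(E)^*$ be multiplicatively independent. There are an integer $d\geq1$ and a real number $\epsilon>0$ such that the following hold for all but finitely many $P\in E_\tor$.
\begin{enumerate}
\item If $f_1(P)^{a_1}\cdots f_n(P)^{a_n}$ is an $m$-th power in $L$, then $m$ divides $da_1,\dots,da_n$.
\item If $\beta\in L^*\setminus\mu_\infty$ has a positive power in the group generated by the $f_i(P)$, then its Weil height satisfies $h(\beta)\geq\epsilon$.
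\end{enumerate}
\end{corollary}

Since $1$ is an $m$-th power for every $m$, part (1) contains Corollary 1.2 of \cite{BS}. Part (2) is the Bogomolov property for the radicals of the values $f_i(P)$. We do not prove the Bogomolov property for the whole field $K(E_\tor)$. We also do not treat curves in $E\times\Gm^n$ of degree greater than one over $E$.

The proof of Theorem \ref{mainthm} compares $\ell$ with the order $N$ of $P$. The higher-dimensional Lehmer bound of Amoroso and David \cite{AD}, applied to Galois conjugates as in the work of Amoroso and Masser \cite{AM}, excludes $\ell\geq N^\delta$ for any fixed $\delta>0$. The main work is therefore to handle a range of primes that is polynomial in $N$.

\begin{theorem}\label{polythm}
There is a $\delta=\delta(K,E,A,B)>0$ such that the conclusion of Theorem \ref{mainthm} holds whenever the order $N$ of $P$ is sufficiently large and $\ell\leq N^\delta$.
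\end{theorem}

Here is the idea. Using homotheties, as is usual in Kummer theory \cite{Rib}, we lift $P$ to a $K(P)$-rational point on many cyclic covers of $E$. The discriminant of $K(P)$ is almost as large as that of the finite group scheme containing $P$. By the arithmetic Hodge index theorem, this forces the conjugates of the lifted point to be shared extremely evenly among the sheets of the cover, at almost all scales. On the other hand, an averaging argument shows that on one of the covers they fluctuate at least as much as if the sheets had been chosen at random. The two estimates give $\log N\ll\log\ell$.

We prove Theorem \ref{polythm} in Section \ref{sec:poly}, and Theorem \ref{mainthm} with its corollaries in Section \ref{sec:main}.

\section{Proof of Theorem \ref{polythm}}\label{sec:poly}

Both theorems become stronger when $K$ is enlarged. We may thus assume that $K$ is totally imaginary, that $B\subset E(K)$, that all endomorphisms of $E$ are defined over $K$, and that $E$ has good or split multiplicative reduction everywhere. Pulling $f$ back by an isogeny does not affect the divisibility of its divisor by $\ell$. Hence, in the CM case, we may also assume that $\mathrm{End}(E)$ is the ring of integers of an imaginary quadratic field $F\subset K$.

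Implied constants depend only on $K$, $E$, $A$ and $B$. Let $P$ be a point of sufficiently large order $N$. We suppose that $f(P)$ is an $\ell$-th power in $L$ and that $\ell$ does not divide $\dv f$.

Let $\Sigma$ be the set of conjugates of $P$ over $K$, and put $D=|\Sigma|$. Choose a non-zero endomorphism $\nu$ of least degree with $\nu P=0$, and put $H=\sqrt{\deg\nu}$. Then $N^{1/2}\leq H\leq N$, and $H=N$ if $E$ has no CM.

For each place $v$ of $K$ we fix an embedding $\Kbar\subset\Kbar_v$ and put $n_v=[K_v:\Q_v]/[K:\Q]$. The absolute value $|\cdot|_v$ extends the usual one of $\Q_v$. We also fix a non-zero invariant differential $\omega$ on $E$ over $K$.

By a theorem of Serre \cite[Th\'eor\`eme 3]{Win}, there is an integer $e\geq1$ such that, for every $t\in\widehat\Z^*$, some element of $\Gal(\Kbar/K)$ acts on $(E\times A)_\tor$ as multiplication by $t^e$.

\begin{lemma}\label{lem:descent}
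Let $Q\in E_\tor$ and $g\in K(E)$, and suppose that $g(Q)$ is a non-zero $m$-th power in $L$. Let $u=t^e$, where $t$ is a positive integer prime to $m$ and to the order of $Q$. Then $uQ$ is a conjugate of $Q$, and $g(uQ)/g(Q)^{u^2}$ is an $m$-th power in $K(Q)$.
\end{lemma}

\begin{proof}
Choose $\sigma\in\Gal(L/K)$ acting on $(E\times A)_\tor$ as a homothety that is congruent to $u$ modulo $m$ and modulo the order of $Q$. Then $\sigma$ is central, and by the Weil pairing it raises $m$-th roots of unity to the power $u^2$. Write $g(Q)=\beta^m$. If $\tau\in\Gal(L/K(Q))$ sends $\beta$ to $\zeta\beta$, then it sends $\sigma\beta$ to $\zeta^{u^2}\sigma\beta$. So $\sigma\beta/\beta^{u^2}$ lies in $K(Q)$.
\end{proof}

Next we show that $K(P)$ is highly ramified. For $v\mid p$ and $Q\in\Sigma$, let $d_v(Q)$ be the valuation of the different of $K_v(Q)/\Q_p$, normalized so that $p$ has valuation $1$.

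\begin{lemma}\label{lem:disc}
We have $D\gg H^{3/2}$ and
\begin{equation}\label{eq:disc}
\frac1D\sum_{p\mid N}\sum_{v\mid p}n_v\sum_{Q\in\Sigma}d_v(Q)\log p\ \geq\ \log H-O(\log\log H).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $E$ has no CM. By Serre's open image theorem \cite{Ser}, the set $\Sigma$ contains a proportion $\gg1$ of the points of order $N$. In particular $D\gg N^2$.

Let $p^k$ exactly divide $N$, with $k\geq1$, and let $v\mid p$. Put $c_v=0$ if $E$ has good reduction at $v$, and $c_v=1$ otherwise. For $Q,Q'\in\Sigma$, let $\zeta=e_N(Q,Q')$ be their Weil pairing, and let $R$ be the ring generated by the integers of $K_v(Q)$ and of $K_v(Q')$. We claim that $p^{c_v}\zeta\in R$. For good reduction this holds because the Weil pairing is a morphism of group schemes over the integers of $K_v$. On a Tate curve with parameter $q$, represent the two points by $z\in K_v(Q)^*$ and $z'\in K_v(Q')^*$, with $z^N=q^b$ and $z'^N=q^{b'}$. Then $\zeta^{\pm1}=z^{b'}z'^{-b}$, so $\zeta$ is the product of an element of $K_v(Q)$ and an element of $K_v(Q')$. After moving a power of $p$ between the factors, the first has valuation in $[0,1)$, and the claim follows.

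In the module of K\"ahler differentials of $\overline{\Z}_p$ over $\Z_p$, the different of a finite extension of $\Q_p$ kills the differentials of its integers. If $p^j$ exactly divides the order of $\zeta$ and $j\geq1$, then the annihilator of $d\zeta$ has valuation $j-1/(p-1)$; see \cite{Fon}. The claim therefore gives
$$
\max\{d_v(Q),d_v(Q')\}\geq j-\frac1{p-1}-c_v .
$$
For $1\leq i\leq k$, let $\Sigma_i$ be the set of $Q\in\Sigma$ with $d_v(Q)<k-i+1-\frac1{p-1}-c_v$. Any two points of $\Sigma_i$ have $j\leq k-i$. So, in a basis of $E[N]$, they generate the same line modulo $p^i$. It follows that $|\Sigma_i|\ll p^{-i}D$, and hence
$$
\frac1D\sum_{Q\in\Sigma}d_v(Q)\geq k-\frac1{p-1}-c_v-\sum_{i=1}^k\frac{|\Sigma_i|}{D}\geq k-c_v-O(1/p).
$$
This proves \eqref{eq:disc}, because $\sum_{p\mid N}(\log p)/p\ll\log\log N$.

Now suppose that $E$ has CM, and let $\fn\subset\mathrm{End}(E)$ be the annihilator of $P$. By Minkowski's theorem, $\Nm\fn\leq H^2\ll\Nm\fn$. The field $K(P)$ contains the ray class field $F(\fn)$ \cite[Theorem II.5.6]{Sil}, which gives $D\gg H^{3/2}$. Since $F$ has at most six units, the formula for ray class numbers shows that, for $\fp^i\mid\fn$, a proportion at most $12(\Nm\fp)^{-i}$ of the characters of $\Gal(F(\fn)/F)$ have conductor dividing $\fn\fp^{-i}$. The logarithm of the norm of the conductor therefore has mean at least $2\log H-O(\log\log H)$. The left side of \eqref{eq:disc} is the contribution of the primes dividing $N$ to the logarithmic root discriminant of $K(P)$. It is at least the same quantity for $F(\fn)$, and we conclude by the conductor-discriminant formula.
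\end{proof}

\subsection*{The covers}
Put $\delta_0=1/(8e)$. We may assume that $\ell\leq H^{\delta_0}$. By inclusion-exclusion, there are at least $J=\lfloor H^{\delta_0}\rfloor$ positive integers $t\leq H^{3\delta_0}$ that are prime to $N$ and congruent to $1$ modulo $\ell$. Let $U$ be the set of $e$-th powers of the first $J$ of them. Thus
$$
|U|=J,\qquad 1\in U,\qquad \max U\leq H^{3/8},
$$
and each $u\in U$ permutes $\Sigma$. Since $u^2\equiv1\pmod\ell$, Lemma \ref{lem:descent} provides $\gamma_u\in K(P)$ with
$$
\gamma_u^\ell=f(uP)/f(P).
$$
For $Q=\sigma P\in\Sigma$ we write $\gamma_u(Q)=\sigma\gamma_u$.

For distinct $u,u'\in U$, consider the function $g=(f\circ[u])/(f\circ[u'])$. Its zeros and poles lie in $B'=[u]^{-1}B\cup[u']^{-1}B$, which is disjoint from $\Sigma$. The reductions modulo $\ell$ of $[u]^*\dv f$ and $[u']^*\dv f$ have supports of different sizes, so $\ell$ does not divide $\dv g$. Hence the equation $y^\ell=g$ defines a cover
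$$
\pi\colon Y=Y_{u,u'}\longrightarrow E
$$
of degree $\ell$, with $Y$ smooth, projective and geometrically connected over $K$. Each $Q\in\Sigma$ has the lift $\widetilde Q$ given by $y=\gamma_u(Q)/\gamma_{u'}(Q)$. These $D$ lifts form a Galois orbit $\widetilde\Sigma$.

We now spread these points into measures, in the manner of \cite{FRL}. At each archimedean place, write $E(\C)=\C/\Lambda$ with $\omega=dz$, and use the flat distance. Put $\rho=c_0/H$, where the constant $c_0\leq1$ is so small that the discs of radius $\rho$ around the points of $\ker\nu$ are embedded and disjoint. For $Q\in\Sigma$ put
$$
\rho_Q=\min\{\rho,\dist(Q,B')\}.
$$
Fix a smooth, rotation invariant probability measure $\mu_0$ with compact support in $\{0<|z|<1\}$. Let $\mu_Q$ be its image under $z\mapsto Q+\rho_Qz$. The cover splits over the open disc of radius $\rho_Q$ around $Q$. Let $\widetilde\mu_Q$ be the lift of $\mu_Q$ to the sheet through $\widetilde Q$.

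Fix one archimedean place $v_0$. For a smooth real function $\phi$ on the corresponding Riemann surface $Y(\C)$, define
$$
I(\phi)=2\sum_{Q\in\Sigma}\int\phi\,d\widetilde\mu_Q-\frac1{2\pi}\int_{Y(\C)}|\nabla\phi|^2 .
$$
We write $\pi_*\phi=0$ if $\phi$ has sum zero on the fibres of $\pi$.

\begin{proposition}\label{prop:upper}
There is a constant $c_1$ such that, for all distinct $u,u'\in U$ and all $\phi$ with $\pi_*\phi=0$,
$$
I(\phi)\leq c_1D(\log\ell+\log\log H).
$$
\end{proposition}

\begin{proof}
\emph{Step 1: local distances.}
For a finite place $v$, let $t$ be a parameter of the formal group of $E$ over the integers of $K_v$. Put $i_v(Q)=-\log|t(Q)|_v$ if $Q$ is in the kernel of reduction, and $i_v(Q)=0$ otherwise. For a non-zero endomorphism $\alpha$, identified with an element of $K$ through its action on $\omega$, we have
\begin{equation}\label{eq:distr}
\sum_{b\in\ker\alpha}i_v(Q-b)=i_v(\alpha Q),\qquad
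\sum_{0\neq b\in\ker\alpha}i_v(b)=-\log|\alpha|_v .
\end{equation}
The first formula follows by pulling back the zero section if the reduction is good, and from $\prod_{\zeta^n=1}(1-\zeta z)=1-z^n$ on a Tate curve. The second is its limit as $Q\to0$.

For $b\in B$, the abscissa of $P-b$ has bounded height. Hence
\begin{equation}\label{eq:liouville}
\sum_{v\nmid\infty}n_v\sum_{Q\in\Sigma}i_v(Q-b)+\sum_{v\mid\infty}n_v\sum_{Q\in\Sigma}\log^+\frac1{\dist(Q,b)}\ll D .
\end{equation}
We have $\dist(Q,[u]^{-1}b)=\dist(uQ,b)/u\geq\rho\dist(uQ,b)$, and likewise for $u'$. As $u$ and $u'$ permute $\Sigma$, formulas \eqref{eq:distr} and \eqref{eq:liouville} give
\begin{equation}\label{eq:branch}
\sum_{v\nmid\infty}n_v\sum_{Q\in\Sigma}\sum_{b\in B'}i_v(Q-b)\ll D,\qquad
\sum_{v\mid\infty}n_v\sum_{Q\in\Sigma}\log\rho_Q=-D\log H+O(D).
\end{equation}

\emph{Step 2: a model of $E$.}
Let $\Delta$ be the product of the rational primes below the places of bad reduction. Choose a prime $r>\max\{H^4,\Delta,[K:\Q]\}$ and put $K'=K(\Delta^{1/r})$, with $K'=K$ if $\Delta=1$. Above $\Delta$, this extension is totally and tamely ramified of degree $r$. It is unramified above the other primes dividing $N$. We write $w$ for a place of $K'$ above $v$, and define $n_w$ in the same way as $n_v$.

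Let $\cE$ be the minimal regular model of $E$ over $\mathcal O_{K'}$. Let $C$ be a reduced $K$-rational divisor on $E$, let $w$ be finite, and let $\xi$ be a local equation of the closure of $C$ at the reduction of a point $Q\in E(\Kbar_v)$. Then
\begin{equation}\label{eq:local}
-\log|\xi(Q)|_v=\sum_{b\in C}i_v(Q-b)+\theta,
\end{equation}
where $\theta=0$ at good places and $\theta=O(\deg C/r)$ at bad places. Indeed, the formula is exact if $Q$ reduces to a smooth point. The points reducing to a node form, in the Tate coordinate, an open annulus of logarithmic modulus $O(1/r)$, and $|\xi|_v$ tends to $1$ at both ends. So $-\log|\xi|_v$ is the sum of the Green functions of this annulus with poles at the points $b\in C$ that it contains. Each of them differs from $i_v(\,\cdot-b)$ by at most the modulus. We only use divisors with $\deg C\ll H^2$, for which the errors $\theta$ are bounded.

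\emph{Step 3: a model of $Y$.}
Let $\cY_0$ be the normalization of $\cE$ in the function field of $Y_{K'}$, and let $\cY$ be its minimal desingularization. We still write $\pi\colon\cY\to\cE$. Regard $\omega$ and $\eta=\pi^*\omega$ as rational sections of the relative dualizing sheaves over $\mathcal O_{K'}$. By semistability, $\dv\omega$ is the pull-back of a fixed divisor on $\operatorname{Spec}\mathcal O_K$.

Let $\cB$ be the closure of $B'$ together with the bad fibres of $\cE$. It contains the support of $\dv g$, because $[u]$ and $[u']$ preserve the valuation attached to each good fibre. We claim that
\begin{equation}\label{eq:canonical}
\dv\eta\leq M:=\pi^*(\dv\omega+\dv\ell+\cB).
\end{equation}
Consider a codimension one point of $\cE$, with uniformizer $\varpi$. Without changing the cover, we can replace $g$ there by a function of valuation $0$ or $1$. The different divides $\ell y^{\ell-1}$. So it divides $\ell$ in the first case and $\ell\varpi$ in the second, which occurs only on $\cB$. This proves \eqref{eq:canonical} away from the exceptional curves $\Gamma$ of $\cY\to\cY_0$. For these we have $M\cdot\Gamma=0$, and $\dv\eta\cdot\Gamma\geq0$ by minimality \cite[Section 9.3]{Liu}. As their intersection matrix is negative definite, $M-\dv\eta$ has no negative part. This proves the claim.

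\emph{Step 4: two self-intersections.}
We use arithmetic divisors with Green functions $G$ such that $G+\log|\xi|$ is smooth for a local equation $\xi$. All intersection numbers are divided by $[K':\Q]$. The function
$$
G_0(z)=-\log|z|+\int\log|z-z'|\,d\mu_0(z')
$$
has compact support in the open unit disc. Let $\cS\subset\cE$ be the closure of $\Sigma$, and let $\widehat\cS$ be this divisor with the Green function $\sum_Q G_0((z-Q)/\rho_Q)$ at each archimedean place. Let $\cT\subset\cY$ be the closure of $\widetilde\Sigma$, and define $\widehat\cT$ by lifting each summand to the sheet through $\widetilde Q$. Then $\pi_*\widehat\cT=\widehat\cS$, and the curvature of $\widehat\cT$ is $\sum_Q\widetilde\mu_Q$.

Trivialize the normal bundle of $\Sigma$ by $\omega^{-1}$. If $\xi$ denotes a local equation of $\cS$, we get
$$
\widehat\cS^2=-\sum_{w\nmid\infty}n_w\sum_{Q\in\Sigma}\log\Bigl|\frac{d\xi}{\omega}(Q)\Bigr|_v+\sum_{v\mid\infty}n_v\sum_{Q\in\Sigma}\log\rho_Q+O(D).
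$$
The same formula holds for $\widehat\cT^2$, with $\eta$, the points $\widetilde Q$, and local equations of $\cT$.

Since $\Sigma\subset\ker\nu$, formulas \eqref{eq:local} and \eqref{eq:distr} bound the finite part of $\widehat\cS^2$ from above by
$$
-D\sum_{v\nmid\infty}n_v\log|\nu|_v+O(D)=D\log H+O(D).
$$
With \eqref{eq:branch} this gives
\begin{equation}\label{eq:S}
\widehat\cS^2\leq O(D).
\end{equation}

For $\widehat\cT^2$ we compare the arithmetic discriminant with the field discriminant, as in \cite{Voj}. Let $\xi$ be a local equation of $\cT$, and let $\eta_0$ be a local generator of the dualizing sheaf of $\cY$. By adjunction, $\eta_0/d\xi$ generates the dual of the order $\mathcal O_\cT$ for the trace form. This dual contains the inverse different of the maximal order. So $(d\xi/\eta_0)(\widetilde Q)$ lies in the different of $K'_w(Q)/K'_w$.

For $w\mid p\mid N$, the valuation of this different is at least $d_v(Q)$ minus the valuation of the different of $K'_w/\Q_p$. By the choice of $K'$, the latter is bounded, and it vanishes outside a fixed finite set of primes. At all other finite places we use only that the different is integral. Lemma \ref{lem:disc} gives
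$$
-\sum_{w\nmid\infty}n_w\sum_{Q\in\Sigma}\log\Bigl|\frac{d\xi}{\eta_0}(\widetilde Q)\Bigr|_v\geq D\log H-O(D\log\log H).
$$
On the other hand, \eqref{eq:canonical}, \eqref{eq:local} and \eqref{eq:branch} give
$$
-\sum_{w\nmid\infty}n_w\sum_{Q\in\Sigma}\log\Bigl|\frac{\eta}{\eta_0}(\widetilde Q)\Bigr|_v\leq D\log\ell+O(D).
$$
We subtract, and add the archimedean part from \eqref{eq:branch}. The terms $D\log H$ cancel, leaving
\begin{equation}\label{eq:T}
\widehat\cT^2\geq-D\log\ell-O(D\log\log H).
\end{equation}

\emph{Step 5: the Hodge index theorem.}
On a regular arithmetic surface with geometrically connected generic fibre, an arithmetic divisor of degree zero on that fibre has self-intersection at most zero. This is the theorem of Faltings \cite{Fal} and Hriljac \cite{Hri}. We apply it to
$$
\widehat\cT-\frac1\ell\pi^*\widehat\cS+(0,\phi),
$$
where $\phi$ is placed at all the places of $K'$ above $v_0$. By the projection formula, $\widehat\cT\cdot\pi^*\widehat\cS=\widehat\cS^2$ and $(\pi^*\widehat\cS)^2=\ell\,\widehat\cS^2$. Also $(0,\phi)\cdot\pi^*\widehat\cS=0$, since $\pi_*\phi=0$. Therefore
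$$
\widehat\cT^2-\frac1\ell\widehat\cS^2+n_{v_0}I(\phi)\leq0,
$$
and the proposition follows from \eqref{eq:S} and \eqref{eq:T}.
\end{proof}

The opposite estimate takes place entirely at $v_0$.

\begin{proposition}\label{prop:lower}
There are distinct $u,u'\in U$ and a function $\phi$ on $Y_{u,u'}(\C)$ with $\pi_*\phi=0$ and $I(\phi)\gg D\log H$.
\end{proposition}

\begin{proof}
Put $j=\lfloor\frac12\log_2J\rfloor$ and $R=2^j\rho$. We use the scales $s=2\rho,4\rho,\dots,R$. Their number is $j\gg\log H$, and $R$ tends to $0$ as $H$ grows.

Call $Q\in\Sigma$ \emph{good} if $\dist(Q,[u]^{-1}B)\geq10R$ for all $u\in U$, and \emph{bad} otherwise. If $Q$ is bad, then some $uQ$ is within $10uR$ of $B$. Each $u$ permutes $\Sigma\subset\ker\nu$, so the number of bad points is
$$
\ll\sum_{u\in U}(uRH)^2\ll J^2H^{3/4}\leq H .
$$
By Lemma \ref{lem:disc}, at least $D/2$ points are good. If $Q'\in\Sigma$ is within $3R$ of a good point, then $\rho_{Q'}=\rho$, so $\mu_{Q'}$ does not depend on $(u,u')$.

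Fix a smooth radial function $\psi$ on $\C$ with integral $1$, positive on the open unit disc and zero elsewhere. Put $\psi_s(z)=s^{-2}\psi(z/s)$. For a given pair $(u,u')$, define
$$
\lambda=\sum_{Q\text{ good}}\Bigl(\widetilde\mu_Q-\frac1\ell\pi^*\mu_Q\Bigr),\qquad
\Phi_s=s^2\psi_s*\psi_s*\lambda,\qquad \Phi=\sum_s\Phi_s .
$$
Here $\pi^*\mu_Q$ is the sum of the $\ell$ lifts of $\mu_Q$. The convolutions are taken on $Y(\C)$ in the local coordinate $z$. They make sense because all supports stay at distance more than $R$ from the branch points. Since $\pi_*\lambda=0$, we have $\pi_*\Phi=0$.

Put $a_s=s\|\psi_s*\lambda\|_2$. Then $\int\Phi_s\,d\lambda=a_s^2$. By Young's inequality, $\|\Phi_s\|_2\leq sa_s$ and $\|\nabla^2\Phi_s\|_2\ll a_s/s$. For $s\leq s'$, integration by parts gives $|\int\nabla\Phi_s\cdot\nabla\Phi_{s'}|\ll(s/s')a_sa_{s'}$. Summing over the dyadic scales, we find a constant $c_2>0$ with
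\begin{equation}\label{eq:dirichlet}
\frac1{2\pi}\int|\nabla\Phi|^2\leq c_2\sum_sa_s^2=c_2\int\Phi\,d\lambda .
\end{equation}

For $Q$ good and $Q'\in\Sigma$, put
$$
w(Q,Q')=\sum_s s^2\int(\psi_s*\psi_s*\mu_Q)\,d\mu_{Q'} .
$$
These weights are non-negative, vanish unless $\dist(Q,Q')\leq3R$, and do not depend on $(u,u')$. Each scale contributes $\gg1$ to $w(Q,Q)$ and $\ll(s/\rho)^2$ to the sum over $Q'$. Thus
\begin{equation}\label{eq:weights}
w(Q,Q)\gg\log H,\qquad\sum_{Q'\in\Sigma}w(Q,Q')\ll J .
\end{equation}
When $\dist(Q,Q')\leq3R$, let $\chi(Q,Q')=1-1/\ell$ if $\widetilde Q$ and $\widetilde Q'$ lie on the same sheet over the disc of radius $10R$ around $Q$, and let $\chi(Q,Q')=-1/\ell$ otherwise. Then
$$
\int\Phi\,d\widetilde\mu_{Q'}=\sum_{Q\text{ good}}\chi(Q,Q')\,w(Q,Q').
$$
Let $S_1$ be the sum of these integrals over the good $Q'$, and $S_2$ the sum over the bad $Q'$. Since $\pi_*\Phi=0$, we have $S_1=\int\Phi\,d\lambda$. So \eqref{eq:dirichlet} gives
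\begin{equation}\label{eq:I}
I(\Phi/c_2)\geq(S_1+2S_2)/c_2 .
\end{equation}

We now average over the ordered pairs $u\neq u'$. Fix a good $Q$ and a point $Q'\in\Sigma$ within $3R$ of it. For $u\in U$, let $r_u$ be the holomorphic $\ell$-th root of $(f\circ[u])/f$ on the disc of radius $10R$ around $Q$ with $r_u(Q)=\gamma_u(Q)$. Then
$$
\zeta_u=\gamma_u(Q')/r_u(Q')
$$
is an $\ell$-th root of unity. The sheet of $Y_{u,u'}$ through $\widetilde Q$ is $y=r_u/r_{u'}$, and it contains $\widetilde Q'$ exactly when $\zeta_u=\zeta_{u'}$. By the Cauchy--Schwarz inequality, this happens for at least $J^2/\ell-J$ of the $J(J-1)$ pairs. Hence the mean of $\chi(Q,Q')$ is at least $-1/(J-1)$.

On the diagonal we always have $\chi(Q,Q)\geq1/2$. By \eqref{eq:weights}, the diagonal terms contribute $\gg D\log H$ to the mean of $S_1+2S_2$, and the other terms contribute at least $-O(D)$. So $S_1+2S_2\gg D\log H$ for some pair $(u,u')$, and \eqref{eq:I} proves the proposition.
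\end{proof}

Propositions \ref{prop:upper} and \ref{prop:lower} give $\log H\ll\log\ell+\log\log H$. Since $H\geq N^{1/2}$, there is a constant $\delta>0$ such that $\ell>N^\delta$ when $N$ is large. Theorem \ref{polythm} is proved.

\section{Proof of Theorem \ref{mainthm} and its corollaries}\label{sec:main}

We use two further results. The first is the equidistribution theorem \cite{SUZ}: as the order of a torsion point tends to infinity, its conjugates over $K$ become equidistributed in $E(\C)$ for the Haar measure. The second is the following bound.

\begin{theorem}[\cite{AD}, Th\'eor\`eme 1.6]\label{thm:AD}
For every $k\geq1$ there are positive constants $c(k)$ and $\kappa(k)$ such that any multiplicatively independent elements $\alpha_1,\dots,\alpha_k$ of a number field of degree $d$ satisfy
$$
h(\alpha_1)\cdots h(\alpha_k)\geq c(k)\,d^{-1}(\log3d)^{-\kappa(k)} .
$$
\end{theorem}

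We keep the assumptions on $K$ and $E$ from Section \ref{sec:poly}, and the notation $P$, $N$, $\Sigma$. Let $g_1,\dots,g_n$ be a basis, modulo $K^*$, of the group of functions in $K(E)^*$ with zeros and poles in $B$. For $b\in\Z^n$ write $g^b=\prod_i g_i^{b_i}$ and $|b|=\max_i|b_i|$.

\begin{lemma}\label{lem:rank}
The rank of the group generated by the numbers $g^b(Q)$, $Q\in\Sigma$, tends to infinity with $N$, uniformly in $b\in\Z^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
Fix a complex place. For a non-zero $b\in\R^n$, consider the function
$$
\varphi_b=|b|^{-1}\sum_i b_i\log|g_i|
$$
on $\Sigma$, which we equip with the uniform probability measure. The heights $h(g_i(P))$ are bounded, so $\|\varphi_b\|_1\ll1$. The divisors of the $g_i$ are linearly independent, so each $\varphi_b$ has a logarithmic singularity on $E(\C)$. By equidistribution and compactness of the sphere $|b|=1$, the maximum $\|\varphi_b\|_\infty$ over $\Sigma$ tends to infinity with $N$, uniformly in $b$.

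Let $W\subset\R^\Sigma$ be spanned by the Galois translates $Q\mapsto\varphi_b(\sigma Q)$. For integral $b$, a multiplicative relation among the $g^b(Q)$ gives a linear form vanishing on $W$. So the rank is at least $\dim W$. As the Galois action on $\Sigma$ is transitive, the squares of an orthonormal basis of $W$ add up to the constant function $\dim W$. Hence
$$
\|\varphi_b\|_\infty^2\leq\dim W\cdot\|\varphi_b\|_2^2\leq\dim W\cdot\|\varphi_b\|_\infty\|\varphi_b\|_1 ,
$$
and $\dim W$ tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Suppose that $N$ is large, that $f(P)$ is an $\ell$-th power in $L$, and that $\ell$ does not divide $\dv f$. By Theorem \ref{polythm} we have $\ell>N^\delta$.

Write $f=cg^a$ with $c\in K^*$. Then $a\notin\ell\Z^n$, so the lattice $\Z a+\ell\Z^n$ has covolume $\ell^{n-1}$. By Minkowski's theorem it contains a vector $b$ with $0<|b|\leq\ell^{1-1/n}$. Thus $c'g^b(P)$ is an $\ell$-th power in $L$ for some $c'\in K^*$.

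Choose a prime $t\nmid N$ with $t\ll\log N$. Then $t\neq\ell$. With $u=t^e$, Lemma \ref{lem:descent} gives $\gamma\in K(P)$ such that
$$
\gamma^\ell=c'^{\,1-u^2}g^b(uP)/g^b(P)^{u^2}.
$$
The constant cancels in the quotients $\sigma\gamma/\gamma$ for $\sigma\in\Gal(\Kbar/K)$. These quotients lie in $K(E[N])$ and satisfy
\begin{equation}\label{eq:small}
h(\sigma\gamma/\gamma)\ll u^2|b|/\ell\ll(\log N)^{2e}N^{-\delta/n}.
\end{equation}

Let $V\subset\Kbar^*\otimes\Q$ be spanned by the quotients $g^b(\sigma P)/g^b(P)$. It is stable under Galois, and its dimension tends to infinity by Lemma \ref{lem:rank}. The homothety $u$ acts on $V$ by an operator $\sigma_u$ of finite order. So $\sigma_u-u^2$ is invertible on $V$. This operator sends $g^b(\sigma P)/g^b(P)$ to $(\sigma\gamma/\gamma)^\ell$. Therefore the quotients $\sigma\gamma/\gamma$ also span $V$.

Fix an integer $k>5n/\delta$. For large $N$ we can choose $k$ multiplicatively independent quotients $\sigma\gamma/\gamma$. By \eqref{eq:small}, the product of their heights is $\ll N^{-5}$. Since $[K(E[N]):\Q]\ll N^4$, this contradicts Theorem \ref{thm:AD}.
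\end{proof}

In the remaining proofs, $K$ and $E$ are again arbitrary.

\begin{proof}[Proof of Corollary \ref{cor:xy}]
Since $b\neq0$, the functions $X$ and $Y$ have simple zeros, and none in common. So $\ell$ divides $\dv(X^iY^j)$ only if it divides $i$ and $j$. By Theorem \ref{mainthm}, the coordinates $x,y$ of a point of large order are independent modulo $\ell$-th powers in $L$, for every prime $\ell$.

Suppose that $x^iy^j$ is an $m$-th power in $L$, and put $k=\gcd(i,j,m)$. Since $\mu_\infty\subset L$, the number $x^{i/k}y^{j/k}$ is an $(m/k)$-th power in $L$. A prime factor of $m/k$ would then divide $i/k$ and $j/k$, which is impossible. So $m$ divides $i$ and $j$, and the corollary follows from Kummer theory.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:open}]
Let $\Delta_1,\dots,\Delta_s$ be a basis of the group of divisors that have a positive multiple in the span of the $\dv f_i$. Choose $k\geq1$ such that all the $k\Delta_j$ are principal. Then $[k]^*\Delta_j=\dv F_j$ with $F_j\in K(E)^*$, and
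$$
f_i\circ[k]=c_i\prod_jF_j^{b_{ij}},\qquad c_i\in K^*,\quad b_{ij}\in\Z .
$$
A prime divides the divisor of $\prod_jF_j^{b_j}$ only if it divides all the $b_j$.

Let $\Gamma$ be the group of $\beta\in L^*$ having a positive power in $\langle c_1,\dots,c_n\rangle$. We check that $\Gamma/\mu_\infty$ is finitely generated. Let $m_0$ be the least common multiple of the finitely many $m'$ for which $(\Z/m'\Z)^*$ has exponent dividing $2e$. Suppose that $\beta^m=c\in\langle c_1,\dots,c_n\rangle$. By Lemma \ref{lem:descent} with $Q=0$, the number $c^{t^{2e}-1}$ is an $m$-th power in $K$ for every $t$ prime to $m$. Hence so is $c^{m_0}$. Thus $\beta^{m_0}$ lies, up to a root of unity, in a fixed group of $S$-units of $K$, as required.

It follows that $\Gamma\subset K_1^*\mu_\infty$ for a finite extension $K_1$ of $K$. Let $P$ have large order, and choose $P'$ with $kP'=P$. Apply Theorem \ref{mainthm} over $K_1$. It shows that, if $c\prod_jF_j(P')^{b_j}$ is an $\ell$-th power in $L$ with $c\in\Gamma$, then $\ell$ divides all the $b_j$. So the $F_j(P')$ are independent modulo $\Gamma$. Moreover, the group $W$ generated by them and by $\Gamma$ contains every element of $L^*$ that has a positive power in $W$.

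We have $W/\mu_\infty\cong\Gamma/\mu_\infty\oplus\Z^s$. The images of the $f_i(P)$ in this lattice do not depend on $P$. They are linearly independent, because the $f_i$ are multiplicatively independent. Part (1) follows, with $d$ the index of their span in its saturation.

By (1), any $\beta$ as in (2) satisfies $\beta^d\in\mu_\infty\prod_if_i(P)^{a_i}$ for some non-zero $a\in\Z^n$. It is therefore enough to show that $h(\prod_if_i(P)^{a_i})\gg|a|$ for points of large order. Extend the height to a seminorm on $\Kbar^*\otimes\R$. If the bound fails, then, as the $h(f_i(P))$ are bounded, compactness gives a non-zero $\alpha\in\R^n$ with $h(\prod_if_i(P)^{\alpha_i})\to0$ along a sequence of points of growing order. By equidistribution, $\sum_i\alpha_i\log|f_i|$ vanishes identically on $E(\C)$, so $\sum_i\alpha_i\dv f_i=0$. Hence $\alpha$ is in the real span of the lattice of $a\in\Z^n$ for which $\prod_if_i^{a_i}$ is constant. On this span the height does not depend on $P$, and it is a norm by Dirichlet's $S$-unit theorem. This contradiction proves (2).
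\end{proof}

\end{document}
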